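\documentclass[11pt]{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Qn}{Q_{\mathrm{near}}}
\newcommand{\Qf}{Q_{\mathrm{far}}}
\allowdisplaybreaks

\title{Load Balancing with Duration Predictions:\\ The Optimal Dependence on the Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing of temporary jobs on $m$ unrelated machines. Each job comes with a predicted duration, which is at most $\tilde D$ and is accurate up to a distortion $\mu$. For the $\ell_p$-norm objective, Azar, Buchbinder and Epshtein gave an $O(\mu(p+\log(\mu\tilde D)))$-competitive algorithm and asked whether the linear dependence on $\mu$ is necessary.

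We show that it is not. We give a deterministic $O(\mu^{(p-1)/(2p-1)}(p+\log\tilde D))$-competitive algorithm, and prove that this exponent of $\mu$ is optimal for every $p$, even for randomized algorithms. For the maximum load, when $\tilde D$ is polynomial in $m$ and $2\le\mu\le m^{1/4}$, we determine the competitive ratio up to a constant factor: it is $\Theta(\log m+\sqrt{\mu\log(2\tilde D)\log m})$. For exactly known durations bounded by $D$, we raise the lower bound from $\Omega(\sqrt{\log D/\log\log D})$ to $\Omega(\log D/\log\log D)$.
\end{abstract}

\section{Introduction}

In online load balancing on unrelated machines, each arriving job $j$ must be placed at once on one of $m$ machines, and it adds a load of $p_{ij}$ if it is placed on machine $i$. A temporary job arrives at time $t_j$ and leaves after a duration $d_j$. The cost of an assignment is the largest $\ell_p$-norm that the load vector ever reaches. The case $p=\infty$ is the maximum load.

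What can be achieved depends on what is known about the durations. If they are revealed on arrival and lie between $1$ and $D$, there is an $O(\log m+\log D)$-competitive algorithm for the maximum load~\cite{AKPPW97}, and the known lower bound is $\Omega(\log m+\sqrt{\log D/\log\log D})$~\cite{ANR95,AAER03}. If nothing is known about them, every algorithm has ratio $\Omega(m/\log m)$~\cite{AAER03}.

Azar, Buchbinder and Epshtein~\cite{ABE25} introduced an intermediate model, in which the algorithm receives a prediction of each duration with multiplicative distortion $\mu$. Their main theorem is a competitive ratio of $O(\mu(p+\log(\mu\tilde D)))$, where $\tilde D$ is the largest prediction. Their lower bound grows only like $\sqrt\mu$ for the maximum load, and like $\mu^{1/6}$ for the $\ell_2$-norm. They left open the right dependence on $\mu$, both for the maximum load and for small $p$, as well as the quadratic gap in the dependence on $\log D$. We are not aware of any later progress on these questions. We settle the dependence on $\mu$, and close the gap in $\log D$ up to a factor of $\log\log D$.

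\subsection{Our Results}

We use the model of~\cite{ABE25}. Job $j$ arrives with a prediction $\tilde d_j\in[1,\tilde D]$ such that $\tilde d_j/\mu_2\le d_j\le\mu_1\tilde d_j$, where $\mu_1,\mu_2\ge1$. The distortion is $\mu=\mu_1\mu_2$. Logarithms are to base $2$, and throughout the paper
\[
L\triangleq\log(2\tilde D),\qquad \theta=\theta(p)\triangleq\frac{p-1}{2p-1}<\frac12 .
\]
The constants hidden in the following theorems are absolute.

\begin{theorem}\label{thm:upper}
For every $p\ge1$ there is a deterministic algorithm for the $\ell_p$-norm objective with competitive ratio
\[
O\big(p+(p\mu L)^{\theta}+\mu^{\theta}L\big),
\]
which is at most $O(\mu^\theta(p+\log\tilde D))$. The algorithm is not given $\mu_1$, $\mu_2$ or $\tilde D$. For the maximum load the ratio is $O(\log m+\sqrt{\mu L\log m}+\sqrt\mu\,L)$.
\end{theorem}

This improves the bound of~\cite{ABE25} by a factor of $\Omega(\sqrt\mu)$ for all values of the parameters. Like that bound, it also holds for routing, with $m$ the number of edges. The next theorem shows that the first two terms cannot be improved.

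\begin{theorem}\label{thm:lower}
Let $p\in[1,\log m]$, $\mu\ge2$ and $\mu L\le m^{1/3}$. On unrelated machines, every randomized algorithm for the $\ell_p$-norm objective has competitive ratio $\Omega(p+(p\mu L)^\theta)$, even if it knows $\mu_1$, $\mu_2$ and $\tilde D$. For the maximum load the ratio is $\Omega(\log m+\sqrt{\mu L\log m})$.
\end{theorem}

Thus $\theta$ is the right exponent of $\mu$ for every $p$. For the $\ell_2$-norm it is $1/3$, where the earlier bounds were $1/6$ and $1$. Moreover, the third term in Theorem~\ref{thm:upper} is dominated by the second when $L=O(p)$, and then the two theorems match up to a constant factor. In particular, in the range of Theorem~\ref{thm:lower} and for $\tilde D\le m^{O(1)}$, the optimal ratio for the maximum load is
\[
\Theta\Big(\log m+\sqrt{\mu\log(2\tilde D)\log m}\Big).
\]
For larger $\tilde D$, a term that is almost linear in $L$ is unavoidable even with perfect predictions.

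\begin{theorem}\label{thm:known}
Suppose that the durations are known on arrival and lie in $\{1,\dots,D\}$, where $D\ge4$. Every randomized algorithm for the maximum load has competitive ratio
\[
\Omega\Big(\min\Big\{\sqrt m,\ \frac{\log D}{\log\log D}\Big\}\Big).
\]
This holds in the restricted assignment model, with unit jobs that have two allowed machines each.
\end{theorem}

\subsection{Our Techniques}

As in~\cite{AAFPW97,AAGKKV95}, we assign each job so as to minimize the increase of a convex potential. As in~\cite{AKPPW97,ABE25}, the potential has a term for each future time. The algorithm of~\cite{ABE25} keeps counting a job until its latest possible departure, and it is shown there that ignoring the actual departures forces a ratio of $\Omega(\mu)$. Our main algorithm removes a job when it leaves.

The following informal calculation shows where the square root comes from. Suppose that all jobs arrive within $\mu$ time steps and that the optimal maximum load is $1$. Give machine $i$ the price $e^{\varepsilon\ell_i}$, and let $\Phi$ be the largest sum of prices ever reached. The jobs of one step fit together in the optimal solution, so greedy raises the prices by about $\varepsilon\Phi$ per step, and by $V\approx\varepsilon\mu\Phi$ in total. Stopping here would require $\varepsilon\approx1/\mu$. However, $m+V$ also bounds the sum, over the machines, of the highest price that each one ever has. The jobs alive at any one moment also fit together in the optimal solution, so a second use of greediness shows that they contribute only about $\varepsilon(m+V)$. Hence $\Phi\lesssim m+\varepsilon^2\mu\Phi$, and $\varepsilon\approx1/\sqrt\mu$ suffices.

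When predictions have different magnitudes, a job can be long relative to a near future time and short relative to a distant one. The two uses of greediness then conflict. We resolve this by keeping two separate load vectors for each future time, one for the jobs to which it is near and one for the jobs to which it is far. We also discount each term of the potential as its time approaches. This is what turns $\sqrt\mu\log m$ into $\sqrt{\mu L\log m}$.

The proof of Theorem~\ref{thm:lower} starts from the scheme in~\cite{ABE25}, in which each round offers a choice between shared machines and fresh ones. Its round lengths are a discrete version of the time points used there for the price of estimation. We add a bipartite gadget, which gives the exponent $\theta$, and geometrically growing job sizes, which give the factor $p^\theta$. The proof of Theorem~\ref{thm:known} uses the familiar device of placing each job offline on the machine that the algorithm did not choose~\cite{ABK94,ANR95}. The new ingredient is a recursion in which every departure time can be announced in advance.

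\subsection{Related Work}

For permanent jobs, the optimal ratio is $\Theta(\log m)$ for the maximum load~\cite{ANR95,AAFPW97} and $\Theta(p)$ for the $\ell_p$-norm~\cite{AAGKKV95,C08}. See~\cite{KMPS26} for recent results on more general norms. Im et al.~\cite{IKKP19} gave tight bounds for vector jobs, and the algorithm of~\cite{ABE25} is built on theirs.

For temporary jobs of unknown duration, the ratio in the restricted assignment model is $\Theta(\sqrt m)$~\cite{ABK94,AKPPW97,MP97}. The term $\sqrt m$ in Theorem~\ref{thm:known} is therefore needed in that model. Norm objectives on identical machines are studied in~\cite{AEE06}. Predictions with multiplicative distortion were considered earlier for flow time~\cite{ALT21}, and predictions of a different kind were used for permanent jobs in~\cite{LLMV20}.

\section{Preliminaries}

Arrival times are nonnegative integers and durations are positive integers. Job $j$ is \emph{alive} during $[t_j,t_j+d_j)$. Jobs are numbered in order of arrival, and many may arrive at the same time. The algorithm sees each departure when it happens, and departures at time $t$ precede arrivals at time $t$.

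For the upper bounds we let each job have an arbitrary finite set of \emph{options} in $\RR_+^m$. In load balancing these are the vectors $p_{ij}e_i$ with $p_{ij}<\infty$. In routing they are the edge load vectors of the paths between the terminals of the job. Let $v_j$ be the option chosen by the algorithm, and let $v_j^*$ be the option chosen by a fixed optimal solution. The load vector $\ell(t)$ is the sum of $v_j$ over the jobs alive at $t$. The cost is $\max_t\|\ell(t)\|_p$, and the optimal cost is $\OPT$.

The cost of any assignment is attained at an arrival time, and deleting jobs does not increase $\OPT$. Our algorithms are invariant under scaling of the loads, so we analyze them with $\OPT\le1$. Then
\begin{equation}\label{eq:opt}
\Big\|\sum_{j\in J}v_j^*\Big\|_p\le1\qquad\text{whenever all the jobs of $J$ are alive at a common time.}
\end{equation}
We assume $m\ge2$. Since $\|x\|_\infty\le\|x\|_{\log m}\le2\|x\|_\infty$, the statements about the maximum load in Theorems~\ref{thm:upper} and~\ref{thm:lower} follow from the case $p=\log m$. We write
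\[
f(x)\triangleq\|x\|_p^p,\qquad \kappa(\gamma)\triangleq(3p/\gamma)^{p-1}.
\]
The following two facts are standard in the analysis of greedy algorithms.

\begin{observation}\label{obs}
Let all vectors be nonnegative.
\begin{enumerate}
\item[(a)] If $x\le x'$ and $v\le v'$ coordinatewise, then $f(x+v)-f(x)\le f(x'+v')-f(x')$.
\item[(b)] If $\|\sum_k w_k\|_p\le B$ and $\gamma\in(0,1]$, then $\sum_k[f(y+w_k)-f(y)]\le\gamma f(y)+\kappa(\gamma)B^p$.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) holds in each coordinate, as $z^p$ is convex and increasing. By (a) and telescoping, the sum in (b) is at most $f(y+\sum_kw_k)-f(y)\le(\|y\|_p+B)^p-f(y)$. For $\delta>0$, convexity gives
\[
(\|y\|_p+B)^p\le(1+\delta)^{p-1}f(y)+(1+1/\delta)^{p-1}B^p .
\]
With $\delta=\gamma/(2p)$ we have $(1+\delta)^{p-1}\le e^{\gamma/2}\le1+\gamma$ and $1+1/\delta\le3p/\gamma$.
\end{proof}

\section{Upper Bounds}

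This section proves Theorem~\ref{thm:upper}. We first treat a normalized problem with known parameters, and then reduce the general problem to it.

\subsection{General \texorpdfstring{$\ell_p$}{lp}-norm}\label{sec:core}

In this subsection arrival times and durations may be real numbers. We make two assumptions, which are removed in Subsection~\ref{sec:remove}.
\begin{enumerate}
\item\label{as:range} For some $U\in[1,2^p]$, all jobs arrive in $[0,U)$, and each job $j$ comes with a number $u_j\in[1,U]$ such that $u_j/\mu\le d_j\le u_j$.
\item\label{as:known} The algorithm is given the parameters, here $U$ and $\mu$.
\end{enumerate}
Define
\[
\alpha\triangleq\frac{2p}{\log(2U)}\ge1,\qquad N\triangleq1+\frac{3\mu}{\alpha},\qquad R\triangleq N^{1-\theta}.
\]
The \emph{targets} of job $j$ are the integers $\tau$ with $1\le\tau-t_j\le3u_j$. All targets lie in $[1,4U]$. A target $\tau$ is \emph{near} for $j$ if $\tau-t_j<3u_j/R$, and \emph{far} otherwise.

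Each integer $\tau\in[1,4U]$ has two \emph{accounts}. Its near account is the set of jobs for which it is a near target, and its far account is the set of jobs for which it is a far target. For an account $a$, let $x_a(s)$ be the sum of $v_k$ over the jobs $k\in a$ alive at time $s$. Let $x_a^j$ be the sum of $v_k$ over the jobs $k\in a$ with $k<j$ that are alive at time $t_j$. The algorithm knows $x_a^j$ when $j$ arrives.

\paragraph*{The Load Balancing Algorithm}
When job $j$ arrives, let $a(\tau)$ be the account of $\tau$ that contains $j$, for each target $\tau$ of $j$, and put
\[
c_{j\tau}(v)\triangleq(\tau-t_j)^\alpha\big[f(x_{a(\tau)}^j+v)-f(x_{a(\tau)}^j)\big].
\]
Choose an option $v_j$ that minimizes $\sum_\tau c_{j\tau}(v)$.

\medskip
This objective is a sum over coordinates, so for routing the choice is a shortest path computation.

\begin{proposition}\label{prop}
Under Assumptions~\ref{as:range} and~\ref{as:known}, the competitive ratio of the algorithm is
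\[
O(pN^\theta)=O\big(p+p^{1-\theta}(\mu\log(2U))^\theta\big).
\]
\end{proposition}

For a job $j$ and a target $\tau$ of $j$, let
\[
\Delta_{j\tau}\triangleq c_{j\tau}(v_j),\qquad \Delta^*_{j\tau}\triangleq c_{j\tau}(v_j^*),\qquad \rho_{j\tau}\triangleq\frac{\alpha d_j}{\tau-t_j}.
\]
The choice of $v_j$ gives
\begin{equation}\label{eq:greedy}
\sum_\tau\Delta_{j\tau}\le\sum_\tau\Delta^*_{j\tau}\qquad\text{for every job }j .
\end{equation}
For an account $a$ of $\tau$, let
\[
V_a\triangleq\sum_{j\in a}\Delta_{j\tau},\qquad Q_a\triangleq\int_0^\tau\alpha(\tau-s)^{\alpha-1}f(x_a(s))\,ds .
\]
Thus $V_a$ is the total increase of the discounted potential $(\tau-s)^\alpha f(x_a(s))$, and $Q_a$ is the amount of it that is lost to discounting. The next three lemmas concern a single account $a$ of $\tau$, and do not use~\eqref{eq:greedy}.

\begin{lemma}\label{lem:alg}
For every time $s$,
\[
f(x_a(s))\le\sum_{j\in a\text{ alive at }s}\frac{\Delta_{j\tau}}{(\tau-t_j)^\alpha}.
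\]
Consequently, $Q_a\le\sum_{j\in a}\min\{1,\rho_{j\tau}\}\Delta_{j\tau}\le V_a$.
\end{lemma}
\begin{proof}
Add up the vectors of the jobs of $a$ that are alive at $s$, in order of arrival. If $k<j$ are two such jobs, then $k$ is alive at $t_j$. Hence the partial sum before $j$ is at most $x_a^j$. By Observation~\ref{obs}(a), adding $v_j$ raises $f$ by at most $\Delta_{j\tau}/(\tau-t_j)^\alpha$. This proves the first claim. For the second, integrate the first and note that, as $\alpha\ge1$,
\[
\int_{t_j}^{\min\{\tau,\,t_j+d_j\}}\alpha(\tau-s)^{\alpha-1}ds\le\min\big\{(\tau-t_j)^\alpha,\ \alpha d_j(\tau-t_j)^{\alpha-1}\big\}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:window}
Let $s<t<\tau$, where $s$ may be negative, and let $\gamma\in(0,1]$. Let $J$ be the set of jobs of $a$ that arrive in $(s,t]$, and let $J'$ be the set of jobs of $J$ that are alive at $t$. Then
\[
\sum_{j\in J'}\Delta^*_{j\tau}\le\gamma\Big[(\tau-s)^\alpha f(x_a(s))+\sum_{j\in J}\Delta_{j\tau}\Big]+\kappa(\gamma)\min\{\tau-s,\tau\}^\alpha .
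\]
\end{lemma}
\begin{proof}
Follow the load vector of the account from time $s$ to time $t$, one arrival or departure at a time, and scale it by $(\tau-r)^{\alpha/p}$ at time $r$. Let $y$ be the coordinatewise maximum of the scaled vector over this process. A coordinate of the scaled vector can grow only when a job $j\in J$ arrives. At that moment no coordinate decreases, and the $p$-th powers of the coordinates grow by $\Delta_{j\tau}$ in total. Each $y_i^p$ is at most the initial $p$-th power of coordinate $i$ plus all the increases of that power. Therefore
\begin{equation}\label{eq:peak}
f(y)\le(\tau-s)^\alpha f(x_a(s))+\sum_{j\in J}\Delta_{j\tau}.
\end{equation}
Let $B=\min\{\tau-s,\tau\}^{\alpha/p}$. For $j\in J$ we have $(\tau-t_j)^{\alpha/p}x_a^j\le y$ and $(\tau-t_j)^{\alpha/p}\le B$. By homogeneity of $f$ and Observation~\ref{obs}(a),
\[
\Delta^*_{j\tau}\le f(y+Bv_j^*)-f(y).
\]
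By~\eqref{eq:opt} and Observation~\ref{obs}(b), the sum of these bounds over $J'$ is at most $\gamma f(y)+\kappa(\gamma)B^p$. Now apply~\eqref{eq:peak}.
\end{proof}

We next average Lemma~\ref{lem:window} over a sliding window.

\begin{lemma}\label{lem:avg}
For all $h,\gamma\in(0,1]$,
\[
\sum_{j\in a}\min\Big\{1,\frac{\rho_{j\tau}}h\Big\}\Delta^*_{j\tau}\le\gamma\Big(\frac{Q_a}h+V_a\Big)+\frac{2\kappa(\gamma)\tau^\alpha}h .
\]
\end{lemma}
\begin{proof}
For $z\in\RR$ let $s(z)=\tau(1-e^{-z/\alpha})$, so that $(\tau-s(z))^\alpha=\tau^\alpha e^{-z}$. For $j\in a$ define $z_j\ge0$ by $s(z_j)=t_j$. Job $j$ is alive at $s(z_j+r)$ for all $0\le r<\rho_{j\tau}$, because
\[
s(z_j+r)-t_j=(\tau-t_j)(1-e^{-r/\alpha})\le(\tau-t_j)\,r/\alpha<d_j .
\]
Apply Lemma~\ref{lem:window} to the times $s(z)$ and $s(z+h)$, and integrate over $z\in[-h,\infty)$.

Job $j$ belongs to $J$ exactly when $z\in[z_j-h,z_j)$, a set of measure $h$. It belongs to $J'$ if in addition $z+h<z_j+\rho_{j\tau}$, which happens on a set of measure $\min\{h,\rho_{j\tau}\}$. The term $(\tau-s)^\alpha f(x_a(s))$ integrates to $Q_a$, since $dz=\alpha\,ds/(\tau-s)$ and $x_a(s)=0$ for $s<0$. Finally, $\int_{-h}^\infty\min\{1,e^{-z}\}\,dz=1+h\le2$. We obtain
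\[
\sum_{j\in a}\min\{h,\rho_{j\tau}\}\Delta^*_{j\tau}\le\gamma(Q_a+hV_a)+2\kappa(\gamma)\tau^\alpha ,
\]
and dividing by $h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $V$ be the sum of $V_a$ over all accounts. Let $\Qn$ and $\Qf$ be the sums of $Q_a$ over the near accounts and over the far accounts. By Lemma~\ref{lem:alg}, $\Qn\le V$. Put
\[
\gamma_1=\frac R{8N},\quad \gamma_2=\frac1{8R},\quad R'=\min\{R,3U\},\quad W=\sum_{\tau=1}^{\lfloor4U\rfloor}\tau^\alpha,\quad Z=\kappa(\gamma_2)WR'.
\]
The exponent $\theta$ satisfies $(1-\theta)(p-1)=p\theta$. Hence
\begin{equation}\label{eq:kappa}
\kappa(\gamma_2)=(24p)^{p-1}N^{p\theta},\qquad N\kappa(\gamma_1)=(24p)^{p-1}N^{1+(p-1)\theta}=R\,\kappa(\gamma_2).
\end{equation}
Let $\rho_j=\alpha d_j/(3u_j)$, so that $\rho_j\ge\alpha/(3\mu)\ge1/N$. Since $\rho_{j\tau}/\rho_j=3u_j/(\tau-t_j)\le3U$,
\begin{equation}\label{eq:spread}
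\rho_{j\tau}\ge R\rho_j\ \text{ if $\tau$ is near for $j$},\qquad \rho_j\le\rho_{j\tau}\le R'\rho_j\ \text{ if $\tau$ is far for $j$}.
\end{equation}
We use~\eqref{eq:greedy} three times, with different weights on the jobs.

\medskip\noindent\emph{All jobs.} Apply Lemma~\ref{lem:avg} with $\gamma=\gamma_1$, taking $h=R/N$ for near accounts and $h=1/N$ for far accounts. By~\eqref{eq:spread}, every minimum on its left-hand side equals $1$. Summing~\eqref{eq:greedy} over all jobs therefore gives
\begin{align}
V&\le\gamma_1\Big(\frac NR\Qn+N\Qf+V\Big)+2\kappa(\gamma_1)W\Big(\frac NR+N\Big)\nonumber\\
&\le\frac V4+\frac R8\Qf+4RZ.\label{eq:first}
\end{align}
Inequality~\eqref{eq:first} uses $\Qn\le V$, $1\le R\le N$, $R'\ge1$ and~\eqref{eq:kappa}.

\medskip\noindent\emph{Jobs weighted by their true durations.} Let $\beta_j=\min\{1,R'\rho_j\}$. By~\eqref{eq:spread}, near targets satisfy $\beta_j\le\min\{1,\rho_{j\tau}\}$, and far targets satisfy $\min\{1,\rho_{j\tau}\}\le\beta_j\le\min\{1,R'\rho_{j\tau}\}$. Thus
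\begin{align}
\Qf&\le\sum_j\beta_j\sum_\tau\Delta_{j\tau}\le\sum_j\beta_j\sum_\tau\Delta^*_{j\tau}\label{eq:s1}\\
&\le\gamma_2(\Qn+R'\Qf+V)+2\kappa(\gamma_2)W(1+R')\label{eq:s2}\\
&\le\frac V{4R}+\frac{\Qf}8+4Z.\label{eq:second}
\end{align}
Line~\eqref{eq:s1} uses Lemma~\ref{lem:alg} and then~\eqref{eq:greedy}. Inequality~\eqref{eq:s2} is Lemma~\ref{lem:avg} with $\gamma=\gamma_2$, taking $h=1$ for near accounts and $h=1/R'$ for far accounts. Inequality~\eqref{eq:second} uses $\Qn\le V$ and $1\le R'\le R$.

Divide~\eqref{eq:first} by $R$ and add~\eqref{eq:second}. This gives $V/R+\Qf\le V/(2R)+\Qf/4+8Z$, and hence
\begin{equation}\label{eq:V}
V\le16RZ .
\end{equation}

\noindent\emph{Jobs alive at one time.} Fix $t\ge0$, and let $A$ be the set of jobs alive at $t$. If a job of $A$ has $\tau$ as a target, then it arrives by time $\tau-1$, so it is alive at $\min\{t,\tau-1\}$. Apply Lemma~\ref{lem:window} to every account, with the times $-1$ and $\min\{t,\tau-1\}$ and with $\gamma=\gamma_2$. Together with~\eqref{eq:greedy} and~\eqref{eq:V}, this yields
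\[
\sum_{j\in A}\sum_\tau\Delta_{j\tau}\le\sum_{j\in A}\sum_\tau\Delta^*_{j\tau}\le\gamma_2V+2\kappa(\gamma_2)W\le4Z .
\]
The integer $\tau_0=\lceil t\rceil+1$ is a target of every $j\in A$, since $1\le\tau_0-t_j<u_j+2\le3u_j$. So $\ell(t)$ is the sum of $x_a(t)$ over the two accounts $a$ of $\tau_0$. Each of them has $f(x_a(t))\le4Z$, by Lemma~\ref{lem:alg} and $\tau_0-t_j\ge1$. Therefore $\|\ell(t)\|_p\le2(4Z)^{1/p}$. Finally,
\[
WR'\le(4U)^{\alpha+2}\le(2U)^{2\alpha}(4U)^2\le2^{4p}\cdot2^{2p+4}\le2^{10p}.
\]
By~\eqref{eq:kappa} we get $Z^{1/p}=O(pN^\theta)$, as required.
\end{proof}

\subsection{Removing the Assumptions}\label{sec:remove}

As in~\cite{AKPPW97,ABE25}, we divide the jobs among independent copies of an algorithm. By the triangle inequality, the norm of the load at any time is at most the sum of the costs of the copies that have live jobs at that time. Let
\[
\Gamma(\mu,L)\triangleq\mu^\theta\max\{p^{1-\theta}L^\theta,\ L\}.
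\]
Since $p^{1-2\theta}=p^{1/(2p-1)}\le2$, Theorem~\ref{thm:upper} follows from a ratio of $O(p+\Gamma(\mu,L))$. The simplified bound in the theorem then follows from $(pL)^\theta\le p+L$. The next two lemmas hold even if durations are real numbers that are at least $1$.

\paragraph*{Removing Assumption~\ref{as:range}}
We group the jobs by the magnitude of their predictions and by their arrival times.

\begin{lemma}\label{lem:known}
There is an algorithm that is given $\mu_1$, $\mu_2$ and $L$ and is $O(p+\Gamma(\mu,L))$-competitive.
\end{lemma}
\begin{proof}
Let $U=2^{\min\{p,L\}}$. For an integer $i\ge0$, class $i$ consists of the jobs with $\tilde d_j\in[U^i,U^{i+1})$. At most $\lceil L/p\rceil$ classes are nonempty. In class $i$, measure time in units of $\mu_1U^i$ and let $u_j=\tilde d_j/U^i\in[1,U)$. In these units the duration of $j$ lies in $[u_j/\mu,u_j]$.

Cut time into blocks of $U$ units, and give the jobs of the class that arrive in each block to a separate copy of the algorithm of Subsection~\ref{sec:core}. At any time, at most two copies per class have live jobs. By Proposition~\ref{prop} the ratio is
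\[
O\Big(\lceil L/p\rceil\big(p+p^{1-\theta}(\mu\min\{p,L\})^\theta\big)\Big).
\]
This is $O(p+p^{1-\theta}(\mu L)^\theta)$ if $L\le p$, and $O(\mu^\theta L)$ otherwise.
\end{proof}

\paragraph*{Removing Assumption~\ref{as:known}}
Plain doubling would pay the additive term $p$ once for every guess. To avoid this, we handle the range in which that term dominates without guessing.

\begin{lemma}\label{lem:small}
There is an algorithm that is given only $p$ and is $O(p)$-competitive on all inputs with $\mu L\le p$.
\end{lemma}
\begin{proof}
All durations are at most $\mu_1\tilde D\le H\triangleq\lceil p2^p\rceil$. We use a separate copy for each block of $H$ time steps, which loses a factor of $2$. So assume that all arrivals are in $\{0,\dots,H-1\}$.

We use one account for each pair of integers $(g,\tau)$ with $1\le g\le\lceil p\rceil$ and $0\le\tau<H$. It contains the jobs with $0\le\tau-t_j<g\tilde d_j$. There are $n=2^{O(p)}$ accounts. The jobs of each account are divided online into rounds $1,2,\dots$, where an arriving job opens a new round if some job of the current round has departed. Thus the jobs of a round are alive at a common time. The algorithm chooses $v_j$ to minimize
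\[
\sum_{a\ni j}2^{-r(a,j)}\big[f(y_a^j+v)-f(y_a^j)\big].
\]
Here $r(a,j)$ is the round of $j$ in $a$, and $y_a^j$ is the sum of $v_k$ over all earlier jobs of $a$, alive or not.

Let $Y_{a,r}$ be the sum of $v_k$ over the first $r$ rounds of $a$, and let $S=\sum_a\sum_r2^{-r}f(Y_{a,r})$, where $r$ ranges over the rounds of $a$. Then
\[
\frac S2\le\sum_a\sum_r2^{-r}\big[f(Y_{a,r})-f(Y_{a,r-1})\big]\le\sum_a\sum_r2^{-r}\Big[\frac{f(Y_{a,r})}4+\kappa(1/4)\Big]\le\frac S4+n\,\kappa(1/4).
\]
For the middle inequality, note that its left-hand side is the sum of the minimized objectives of all the jobs. In each objective we replace $v=v_j$ by $v=v_j^*$ and raise $y_a^j$ to $Y_{a,r(a,j)}$ using Observation~\ref{obs}(a). We then apply~\eqref{eq:opt} and Observation~\ref{obs}(b) to each round. It follows that $S\le4n(12p)^{p-1}$.

Fix an arrival time $\tau$ and consider the account $(\lceil\mu_1\rceil,\tau)$. It contains every job alive at $\tau$. Each of its jobs has $\tau-t_j<2\mu_1\tilde d_j\le2\mu d_j$. Let $\tau-\delta_r$ be the time at which its round $r$ opens, so that $0\le\delta_r<2\mu\tilde D$. When round $r+1$ opens, some job $j$ of round $r$ has departed. Hence
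\[
\delta_{r+1}\le\tau-t_j-d_j\le\min\Big\{\Big(1-\frac1{2\mu}\Big)\delta_r,\ \delta_r-1\Big\}.
\]
After $\lceil2\mu\ln\tilde D\rceil$ rounds we have $\delta_r\le2\mu$, and at most $2\mu+1$ rounds remain. So the account has $O(\mu L)=O(p)$ rounds. Therefore $f(\ell(\tau))\le2^{O(p)}S$, which gives $\|\ell(\tau)\|_p=O(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $p=1$ it is optimal to choose an option of least $\ell_1$-norm, so let $p>1$. When a job arrives at time $t$, compute the following from the jobs $k$ seen so far, including the new one:
\[
\bar\mu_1=\max\Big\{1,\max_k\frac{\min\{d_k,\,t+1-t_k\}}{\tilde d_k}\Big\},\quad
\bar\mu_2=\max\Big\{1,\max_{k\text{ departed}}\frac{\tilde d_k}{d_k}\Big\},\quad
\bar L=\log\big(2\max_k\tilde d_k\big).
\]
These values are known at time $t$, never decrease, and are at most $\mu_1$, $\mu_2$ and $L$.

As long as $\bar\mu_1\bar\mu_2\bar L\le p$, we use the algorithm of Lemma~\ref{lem:small}. After that, we round $\bar\mu_1$ and $\bar\mu_2$ up to integer powers of $2^{1/\theta}$, and round $\bar L$ up to an integer power of $4$. We give the job to a copy of the algorithm of Lemma~\ref{lem:known} with the rounded parameters $(\hat\mu_1,\hat\mu_2,\hat L)$. A new copy is opened whenever this triple changes.

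A job may later violate the parameters of its copy, so we check that each copy still meets its guarantee. Let $t$ be the time of the last arrival given to the copy, and take the values $\bar\mu_1,\bar\mu_2,\bar L$ at that arrival. For each job $k$ of the copy that is alive at $t$, change its duration to $\bar\mu_1\tilde d_k$, which is at least $t+1-t_k$. The jobs of the copy now form an input with parameters $\bar\mu_1,\bar\mu_2,\bar L$. Nothing has changed up to time $t$, and after $t$ loads only decrease. So the cost of the copy and the optimal cost of its jobs are both unchanged, and the guarantee applies.

The first copy therefore costs $O(p)$. Each later copy has $\hat\Gamma\triangleq\Gamma(\hat\mu_1\hat\mu_2,\hat L)\ge p$, and so it costs $O(\hat\Gamma)$. An increase of $\hat\mu_1$ or $\hat\mu_2$ at least doubles $\hat\Gamma$. An increase of $\hat L$ multiplies $\hat\Gamma$ by at least $3/2$. For $p\ge2$ this holds because $4^\theta\ge4^{1/3}$. For $p<2$ it holds because $\hat L\le\max\{p^{1-\theta}\hat L^\theta,\hat L\}\le2\hat L$. Thus the values $\hat\Gamma$ grow geometrically, and the last one is at most $16\,\Gamma(\mu,L)$. The total cost is $O(p+\Gamma(\mu,L))$.
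\end{proof}

\section{Lower Bounds}

This section proves Theorems~\ref{thm:lower} and~\ref{thm:known}. Fix a randomized algorithm. The probability that it places a job on a given machine is determined by what has been revealed up to the arrival of that job. Our sequences depend only on these probabilities and not on the random choices, so the adversary is oblivious. By convexity, the expected cost of the algorithm is at least $\|\E\,\ell(t)\|_p$ for every $t$.

We begin with the known bound for permanent jobs~\cite{ANR95,AAGKKV95}, and include its short proof.

\begin{lemma}\label{lem:p}
If $m\ge2^p$, the competitive ratio is $\Omega(p)$.
\end{lemma}
\begin{proof}
All jobs arrive at time $0$ with $d_j=\tilde d_j=1$. Start with $2^{\lfloor p\rfloor}$ machines. Pair them up, and for each pair release a unit job that is allowed only on that pair. Keep from each pair a machine that receives the job with probability at least $1/2$, and repeat. The last remaining machine has expected load at least $\lfloor p\rfloor/2$. Placing each job on the discarded machine of its pair costs at most $(2^p)^{1/p}=2$.
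\end{proof}

Next we prove the bound that depends on the distortion.

\begin{lemma}\label{lem:mu}
If $\mu\ge2$ and $m\ge8^p(\mu L)^2$, the competitive ratio is $\Omega((p\mu L)^\theta)$.
\end{lemma}
\begin{proof}
Let $K=\lfloor\mu/2\rfloor\lfloor L\rfloor$, so that $\mu L/8\le K\le\mu L/2$. If $K<p$, then $(pK)^\theta\le p$ and Lemma~\ref{lem:p} suffices. So assume $K\ge p$, and set
\[
k=\lceil(pK)^{1-\theta}\rceil\ge p,\qquad z=\frac kp\,(Kk)^{-1/p},\qquad b_s=2^{p(s/k-1)}\quad(1\le s\le k).
\]

\paragraph*{Sequence definition:}
Time is divided into $K$ consecutive rounds. For $i=\lfloor L\rfloor-1,\dots,1,0$, in this order, there are $\lfloor\mu/2\rfloor$ rounds of length $2^i$. All the jobs of a round of length $2^i$ arrive at its start, with prediction $2^i\le\tilde D$. A \emph{short} job departs at the end of its round, and a \emph{long} job departs at the end of the last round. Both durations lie between $2^i$ and $\lfloor\mu/2\rfloor2^{i+1}\le\mu2^i$, so the input is legal with $\mu_1=\mu$ and $\mu_2=1$. While it assigns the jobs of a round, the algorithm does not know which of them are long.

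One machine is \emph{shared} by all rounds. A \emph{gadget} uses $2k$ fresh machines, which we view as the vertices of a complete bipartite graph with $k$ vertices on each side. Partition its edges into perfect matchings $M_1,\dots,M_k$. The gadget runs as follows.
\begin{itemize}
\item In step $s=1,\dots,k$, release one job for each edge of $M_s$. The job has size $z$ on the two endpoints of the edge, size $b_s/k$ on the shared machine, and infinite size elsewhere.
\item If the expected number of jobs of step $s$ on the shared machine is at least $k/2$, the gadget is \emph{stopped} and releases no more jobs. The $k$ jobs of step $s$ are declared long.
\item If this happens in none of the $k$ steps, the gadget is \emph{complete}. Its $2k$ machines then receive at least $k^2/2$ jobs in expectation, so one of them receives at least $k/4$. The $k$ jobs whose edges meet this machine are declared long.
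\end{itemize}
All other jobs of the gadget are short. The \emph{value} of the gadget is $b_s$, where $s$ is its last step.

In each round we run gadgets one after another until their total value is at least $1$. Values lie in $(2^{-p},1]$, so a round has total value at most $2$ and contains at most $2^{p+1}$ gadgets. Since $k\le2pK$, the number of machines used is at most
\[
1+2^{p+2}Kk\le1+2p2^p(\mu L)^2\le8^p(\mu L)^2 .
\]

\paragraph*{Analysis:}
Offline, place all short jobs on the shared machine. The short jobs of a gadget of value $b_s$ contribute at most
\[
\sum_{s'\le s}b_{s'}\le\frac{b_s}{1-2^{-p/k}}\le\frac{2k}p\,b_s ,
\]
where we used $1-2^{-x}\ge x/2$ for $x\in[0,1]$. So the load of the shared machine never exceeds $4k/p$. The long jobs of a gadget form a matching or a star, so they can be placed on $k$ distinct machines of the gadget. All long jobs together then have norm at most $z(2^{p+1}Kk)^{1/p}\le4k/p$. Hence $\OPT\le8k/p$.

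Now consider the algorithm at the start of the last round, when all long jobs are alive. Suppose first that at least $K/2$ rounds contain no complete gadget. The long jobs of a stopped gadget of value $b_s$ put an expected load of at least $b_s/2$ on the shared machine. So that machine has expected load at least $K/4$, and the ratio is at least
\[
\frac{pK}{32k}\ge\frac{(pK)^\theta}{64}.
\]
Otherwise there are at least $K/2$ complete gadgets, and each has a machine with expected load at least $kz/4$. The ratio is then at least
\[
\frac{(K/2)^{1/p}\,kz/4}{8k/p}\ge\frac{k^{1-1/p}}{64}\ge\frac{(pK)^\theta}{64},
\]
since $(1-\theta)(1-1/p)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p_0=\frac19\log m$. If $p_0<1$, the claimed bound is a constant, so assume $p_0\ge1$. For $p\le p_0$ we have $8^p(\mu L)^2\le m$, and Lemmas~\ref{lem:p} and~\ref{lem:mu} apply.

For $p_0<p\le\log m$ we have $\|x\|_p\le\|x\|_{p_0}\le2^9\|x\|_p$, so the lower bound for $p_0$ holds for $p$ up to a constant factor. Now $p_0\ge p/9$, $\theta(p_0)=\frac12-\frac1{4p_0-2}$ and $p_0\mu L\le16^{p_0}$. Therefore
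\[
(p_0\mu L)^{\theta(p_0)}\ge\tfrac14\sqrt{p_0\mu L}\ge\tfrac1{12}(p\mu L)^{\theta(p)}.\qedhere
\]
\end{proof}

Finally we turn to known durations. Theorem~\ref{thm:known} follows from the next lemma by taking the largest admissible $k$.

\begin{lemma}\label{lem:D}
Let $m_k=1+k(k+1)/2$. If $m\ge m_k$ and $D\ge k!$, then for the maximum load with known durations, the competitive ratio is at least $k/2$. For deterministic algorithms it is at least $k$.
\end{lemma}
\begin{proof}
Every job has unit size and two allowed machines. Choose one of the two on which the algorithm places the job with probability at least $1/2$, and say that the job \emph{leans} to it. The offline solution places the job on the other one.

We construct a procedure $P_k$. It is given $m_k$ machines and an integer start time $s$, and it returns a machine $a$ and an integer time $t\in[s,s+k!)$. Its jobs arrive in $[s,t]$, and have integer departure times that are at most $s+k!$ and are announced on arrival. Counting only the jobs released by the procedure, it guarantees the following.
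\begin{enumerate}
\item[(i)] At least $k$ jobs that are alive at $t$ lean to $a$.
\item[(ii)] The offline load of every machine is at most $1$ at all times.
\item[(iii)] The offline load of $a$ is $0$ from time $t$ on.
\end{enumerate}
The lemma follows from (i) and (ii).

\paragraph*{Sequence definition:}
The procedure $P_0$ releases no jobs, and returns its only machine and the time $s$. For $k\ge1$, the procedure $P_k$ sets aside one machine $b$ and does the following for $r=1,\dots,k$.
\begin{enumerate}
\item Call $P_{k-1}$ with start time $s+(r-1)(k-1)!$, on $m_{k-1}$ machines other than $b,a_1,\dots,a_{r-1}$. There are enough machines, since $m_k-k=m_{k-1}$. Let $(a_r,t_r)$ be the output of the call.
\item At time $t_r$, release a job $j_r$ that is allowed on $a_r$ and $b$ and departs at time $s+k!$.
\item If $j_r$ leans to $a_r$, stop and return $(a_r,t_r)$.
\end{enumerate}
If all of $j_1,\dots,j_k$ lean to $b$, return $(b,t_k)$.

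\paragraph*{Analysis:}
We use induction on $k$. The jobs of each call depart by the start of the next call. If $j_r$ leans to $b$, it is placed offline on $a_r$. By (iii), call $r$ puts no offline load on $a_r$ from time $t_r$ on, and later calls do not use $a_r$. At most one job is placed offline on $b$, because the procedure stops when this happens. This proves (ii).

If $(a_r,t_r)$ is returned, then $j_r$ and at least $k-1$ jobs of call $r$ are alive at $t_r$ and lean to $a_r$. None of $j_1,\dots,j_r$ is placed offline on $a_r$, so (iii) is inherited from call $r$. If $(b,t_k)$ is returned, then $j_1,\dots,j_k$ are alive at $t_k$ and lean to $b$, and no job is placed offline on $b$. In both cases (i) and (iii) hold.
\end{proof}

\section{Discussion and Open Problems}

In the range of Theorem~\ref{thm:lower}, our bounds match when $\tilde D\le2^{O(p)}$. For larger $\tilde D$ the exponent of $\mu$ is still optimal, but we do not determine the joint dependence on $\mu$ and $L$. For the maximum load, the upper bound in this regime is $O(\sqrt\mu\,L)$, and the lower bound is $\Omega(\sqrt{\mu L\log m}+L/\log L)$. It would be interesting to know whether the term $\sqrt\mu\,L$ can be replaced by $L$, and whether the factor $\log\log D$ in Theorem~\ref{thm:known} can be removed.

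The proof of Theorem~\ref{thm:lower} uses unrelated machines, whereas the weaker bounds of~\cite{ABE25} hold for restricted assignment. For fixed $p$, the right exponent of $\mu$ in the restricted assignment model remains open.

\begin{thebibliography}{AAGKKV95}

\bibitem[AAER03]{AAER03} A.~Armon, Y.~Azar, L.~Epstein and O.~Regev. Temporary tasks assignment resolved. \emph{Algorithmica}, 36(3):295--314, 2003.

\bibitem[AAFPW97]{AAFPW97} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{Journal of the ACM}, 44(3), 1997.

\bibitem[AAGKKV95]{AAGKKV95} B.~Awerbuch, Y.~Azar, E.~Grove, M.-Y.~Kao, P.~Krishnan and J.~Vitter. Load balancing in the $L_p$ norm. In \emph{FOCS}, 1995.

\bibitem[ABE25]{ABE25} Y.~Azar, N.~Buchbinder and T.~Epshtein. Load balancing with duration predictions. arXiv:2512.12202, 2025.

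\bibitem[ABK94]{ABK94} Y.~Azar, A.~Broder and A.~Karlin. On-line load balancing. \emph{Theoretical Computer Science}, 130(1):73--84, 1994.

\bibitem[AEE06]{AEE06} Y.~Azar, A.~Epstein and L.~Epstein. Load balancing of temporary tasks in the $\ell_p$ norm. \emph{Theoretical Computer Science}, 2006.

\bibitem[AKPPW97]{AKPPW97} Y.~Azar, B.~Kalyanasundaram, S.~Plotkin, K.~Pruhs and O.~Waarts. On-line load balancing of temporary tasks. \emph{Journal of Algorithms}, 22(1):93--110, 1997.

\bibitem[ALT21]{ALT21} Y.~Azar, S.~Leonardi and N.~Touitou. Flow time scheduling with uncertain processing time. In \emph{STOC}, 2021.

\bibitem[ANR95]{ANR95} Y.~Azar, J.~Naor and R.~Rom. The competitiveness of on-line assignments. \emph{Journal of Algorithms}, 18(2), 1995.

\bibitem[C08]{C08} I.~Caragiannis. Better bounds for online load balancing on unrelated machines. In \emph{SODA}, 2008.

\bibitem[IKKP19]{IKKP19} S.~Im, N.~Kell, J.~Kulkarni and D.~Panigrahi. Tight bounds for online vector scheduling. \emph{SIAM Journal on Computing}, 48(1), 2019.

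\bibitem[KMPS26]{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem[LLMV20]{LLMV20} S.~Lattanzi, T.~Lavastida, B.~Moseley and S.~Vassilvitskii. Online scheduling via learned weights. In \emph{SODA}, 2020.

\bibitem[MP97]{MP97} Y.~Ma and S.~Plotkin. An improved lower bound for load balancing of tasks with unknown duration. \emph{Information Processing Letters}, 62(6), 1997.

\end{thebibliography}

\end{document}
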